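\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\title[Embedded $\lambda$-cylinders and $\lambda$-tori]
{A short construction of embedded $\lambda$-cylinders and $\lambda$-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Lai and Wei found complete embedded non-convex $\lambda$-hypersurfaces
diffeomorphic to $\R\times\Sp^{n-1}$ for small $\lambda>0$, and two
non-isometric embedded $\lambda$-hypersurfaces diffeomorphic to
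$\Sp^1\times\Sp^{n-1}$ for small $\lambda<0$. We give a short, self-contained
proof of both results for every $n\ge2$. All the examples come from one interval
of shooting parameters. Its two endpoints give cylinders, and two zeros of a
continuous function on it give tori.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Sigma^n\subset\R^{n+1}$ be a hypersurface with position vector $X$, unit
normal $\nu$ and mean curvature $H=\operatorname{tr}(-d\nu)$. For a constant
$\lambda$, one calls $\Sigma$ a \emph{$\lambda$-hypersurface} when
\begin{equation}\label{eq:lambda}
H+\langle X,\nu\rangle=\lambda .
\end{equation}
This is the Euler--Lagrange equation of the Gaussian area under a weighted
volume constraint (see Cheng and Wei \cite{CW}, McGonagle and Ross \cite{MR}).
Its solutions with $\lambda=0$ are the self-shrinkers of mean curvature flow.
Reversing $\nu$ replaces $\lambda$ by $-\lambda$. As in \cite{CLW}, the theorems
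below refer to the inward normal. For a rotational cylinder, this is the normal
on the side of the axis.

Brendle \cite{B} showed that a properly embedded self-shrinking cylinder in
$\R^3$ is round. Kleene and M\o ller \cite{KM} proved the same in all dimensions
under rotational symmetry. Cheng, Lai and Wei discovered that this rigidity
fails for small positive $\lambda$.

\begin{theorem}[\cite{CLW}]\label{thm:cyl}
For each $n\ge2$ there is $c(n)>0$ with the following property. If
$0<\lambda<c(n)$, then $\R^{n+1}$ contains a complete embedded non-convex
$\lambda$-hypersurface diffeomorphic to $\R\times\Sp^{n-1}$ and not isometric
to the round cylinder.
\end{theorem}

\noindent
Angenent \cite{A} constructed an embedded rotational self-shrinker of type
$\Sp^1\times\Sp^{n-1}$, and Cheng and Wei \cite{CW1} extended the construction
to $\lambda>0$. The uniqueness of Angenent's example among embedded rotational
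self-shrinking tori is the subject of recent preprints of Perdomo and Wei
\cite{PW} and, for $n=2$, Duan \cite{Du}. For small negative $\lambda$ there is
no such uniqueness.

\begin{theorem}[\cite{CLW}]\label{thm:tori}
For each $n\ge2$ there is $c(n)>0$ with the following property. If
$-c(n)<\lambda<0$, then $\R^{n+1}$ contains two embedded
$\lambda$-hypersurfaces that are diffeomorphic to $\Sp^1\times\Sp^{n-1}$ and
are not isometric to each other.
\end{theorem}

\noindent
The purpose of this paper is to give a simpler proof of both theorems. The proof
in \cite{CLW} sorts the profile curves into six types by means of four stopping
times. It then uses a rescaling limit at thin necks, a third-order comparison
argument for unbounded curves, and the results of Drugan and Kleene \cite{DK}
on self-shrinkers.

We work instead with one open set of curves, those that become perpendicular to
the axis. A weighted curvature identity shows that each of them is convex and
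completes a half turn. The axial coordinate $F$ of the end of the half turn is
therefore a continuous function on this set. We show that $F$ is negative
somewhere and positive near the boundary of the set, and that the boundary
consists of cylinders. The estimates come mainly from integrating the curvature
over a quarter turn. We assume nothing about self-shrinkers, and use only the
standard theory of ordinary differential equations.

\begin{remark}
The tori are shown to be non-isometric as abstract Riemannian manifolds. The
proof also gives two non-isometric examples in Theorem \ref{thm:cyl}, where
\cite{CLW} gives one (see Remark \ref{rem:two}).
\end{remark}

\begin{remark}
The shooting method goes back to \cite{A}. The family of curves and the plan of
perturbing from $\lambda=0$ are those of \cite{CLW}, as is the idea that curves
close to an unbounded one turn too quickly to close up. For self-shrinkers,
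identity \eqref{eq:key} appears in \cite[(3.1)]{PW}, and earlier forms of the
convexity statement in Lemma \ref{lem:turn} are in \cite{DK,CLW}. The conclusion
of Lemma \ref{lem:shrinker} is known from \cite{DK}, where curves near the round
cylinder are also studied. Peng \cite{P} gives another treatment of thin necks
for $\lambda=0$, which also bounds their width by the total turning.
\end{remark}

\section{Preliminaries}

\noindent
Put $m=n-1\ge1$ and let $a\ge0$. In the half plane $\{(x,r):r>0\}$ we consider
the system
\begin{equation}\label{eq:ode}
\dot x=\cos\theta,\qquad \dot r=\sin\theta,\qquad
\dot\theta=\kappa:=\Big(\frac mr-r\Big)\cos\theta+x\sin\theta-a ,
\end{equation}
where a dot is a derivative in the arc length $s$. A solution generates the
hypersurface $X(s,\alpha)=(x(s),r(s)\alpha)$, $\alpha\in\Sp^m$, with induced
metric $ds^2+r^2g_{\Sp^m}$. With respect to
$\nu=(-\sin\theta,\alpha\cos\theta)$, its principal curvatures are
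\begin{equation}\label{eq:princ}
\kappa\quad\text{(once)},\qquad -\frac{\cos\theta}{r}\quad\text{($m$ times)}.
\end{equation}
Thus \eqref{eq:lambda} holds with $\lambda=-a$ for the normal $\nu$, and with
$\lambda=a$ for $-\nu$.

For $\delta>0$, let $\gamma_\delta$ be the solution with
$(x,r,\theta)(0)=(0,\delta,0)$. It depends smoothly on $(a,\delta)$. It can be
continued as long as $0\le\theta\le\pi$, since then $r\ge\delta$. By uniqueness,
\begin{equation}\label{eq:sym}
(x,r,\theta)(-s)=(-x,r,-\theta)(s).
\end{equation}
Let $R\le\sqrt m$ be the positive root of $m/R-R=a$. Then $\gamma_R$ is the line
$r=R$, and $\kappa(0)>0$ exactly when $\delta<R$. The line $x=a$, with
$\theta=\pi/2$, also solves \eqref{eq:ode}.

We use the last equation of \eqref{eq:ode} in two ways. First, we integrate it
in the form
\begin{equation}\label{eq:total}
d\theta=\Big(\frac mr-r\Big)dx+x\,dr-a\,ds .
\end{equation}
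Second, we differentiate it. Define the bounded positive functions
\[
\phi=r^me^{-r^2/2},\qquad w=\phi\,e^{-x^2/2}.
\]
Then $\dot w/w=(m/r-r)\sin\theta-x\cos\theta$ and
$\dot\kappa=-mr^{-2}\sin\theta\cos\theta-\kappa\dot w/w$, that is,
\begin{equation}\label{eq:key}
\frac{d}{ds}(w\kappa)=-\frac{m}{r^2}\,w\sin\theta\cos\theta .
\end{equation}

\section{Turning parameters}

\begin{definition}
Let $V_a$ be the set of $\delta>0$ for which there is $s_0>0$ such that
$\gamma_\delta$ satisfies $0<\theta<\pi/2$ on $(0,s_0)$ and
$\theta(s_0)=\pi/2$. We call such $\delta$ \emph{turning}.
\end{definition}

\begin{lemma}\label{lem:turn}
If $\delta\in V_a$, there is $T>s_0$ such that $\kappa>0$ on $[0,T]$ and
$\theta(T)=\pi$. In particular $V_a\subset(0,R)$. The set
$\{(a,\delta):\delta\in V_a\}$ is open in $[0,\infty)\times(0,\infty)$, and
\[
F(a,\delta):=x(T)
\]
is continuous on it.
\end{lemma}

\begin{proof}
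Since $\theta$ reaches $\pi/2$ from below, $\kappa(s_0)=x(s_0)-a\ge0$. Equality
would make $\gamma_\delta$ the line $x=a$ by uniqueness, so $\kappa(s_0)>0$. By
\eqref{eq:key}, $w\kappa$ decreases on $[0,s_0]$ and then increases as long as
$\pi/2\le\theta\le\pi$. On this whole range, therefore,
\[
\kappa\ge\frac{(w\kappa)(s_0)}{\sup w}>0 .
\]
Hence $\theta$ reaches $\pi$ at a finite time $T$.

For $T'$ slightly larger than $T$ we have $\kappa>0$ on $[0,T']$ and
$\theta(T')>\pi$. These conditions persist for nearby $(a,\delta)$ and imply
that $\delta$ is turning. Since $\dot\theta(T)>0$, the implicit function theorem
shows that $T$, and hence $F$, is continuous.
\end{proof}

\begin{lemma}\label{lem:shrinker}
There is $\delta_0\in V_0$ with $F(0,\delta_0)<0$.
\end{lemma}

\begin{proof}
Let $a=0$. While $0<\theta<\pi$, the curve is a graph $x=f(r)$ with
$f'=\cot\theta$ and $f''=-\kappa/\sin^3\theta$. Wherever also $\kappa>0$,
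\begin{equation}\label{eq:super}
-f''\ge\frac{\kappa}{\sin\theta}=\Big(\frac mr-r\Big)f'+f,
\qquad\text{that is,}\qquad (\phi f')'\le-\phi f .
\end{equation}
Put $b=\sqrt m+2$ and fix $\rho\in(0,1)$ with $m/\rho-\rho>2b$. Since $1/\phi$
is not integrable at $0$, we can choose $\delta_0\in(0,\rho/2)$ with
\begin{equation}\label{eq:choice}
\int_{\delta_0}^{\rho/2}\frac{dr}{\phi}\;\cdot\int_{\rho/2}^{\rho}\phi\,dr>1 .
\end{equation}

\emph{The first quarter turn.} Along $\gamma_{\delta_0}$, \eqref{eq:ode} gives
$\kappa>0$ as long as $0\le\theta\le\pi/2$ and $r\le\rho$. So the curve reaches
$\theta=\pi/2$ or $r=\rho$ in finite time. Suppose that it reaches $r=\rho$
first. Then $f$ and $f'$ are positive on $(\delta_0,\rho]$, and
\eqref{eq:super} gives
\[
\phi(r)f'(r)\ge\int_r^\rho\phi f\ge f(\rho/2)\int_{\rho/2}^\rho\phi
\qquad(\delta_0<r\le\rho/2).
\]
Dividing by $\phi(r)$ and integrating over $(\delta_0,\rho/2)$ contradicts
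\eqref{eq:choice}. Hence $\delta_0\in V_0$ and $r(s_0)\le\rho$. Write
$x_0=x(s_0)>0$. Integrating \eqref{eq:total} over $[0,s_0]$, we get
\begin{equation}\label{eq:thin}
\frac\pi2\ge\Big(\frac m\rho-\rho\Big)x_0>2b\,x_0 .
\end{equation}

\emph{The second quarter turn.} Suppose that $F(0,\delta_0)\ge0$. Then $f$ is
positive, decreasing and concave on $(r(s_0),r(T))$, and \eqref{eq:super} gives
$f''\le-f$ where $r\ge\sqrt m=b-2$. If $r(T)>b$, then
\[
f'(b-1)\le-\int_{b-2}^{b-1}f\le-f(b-1),
\qquad\text{so}\qquad f(b)\le f(b-1)+f'(b-1)\le0,
\]
which is false. Thus $r\le b$ and $0\le x\le x_0$ on $[s_0,T]$. As $x$ decreases
and $r$ increases there, \eqref{eq:total} yields
\[
\frac\pi2\le\int_{s_0}^T\big(r|\dot x|+x\dot r\big)\,ds\le2b\,x_0 .
\]
This contradicts \eqref{eq:thin}.
\end{proof}

\section{Behavior of $\gamma_\delta$ near the boundary of $V_a$}

\noindent
Throughout this section $a>0$ is fixed, so that $R<\sqrt m$.

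\begin{lemma}\label{lem:compact}
The closure of $V_a$ is contained in $(0,R)$.
\end{lemma}

\begin{proof}
\emph{The end $\delta=0$.} Let $\delta\in V_a$. At the first time at which
$r=\sqrt m$ or $\theta=\pi/2$, we have $0<\kappa=x\sin\theta-a$, and so $x>a$.
Hence the initial arc with $0\le x\le a$ is a convex increasing graph over the
$x$-axis on which $r\le\sqrt m$. Its length is at most $a+\sqrt m$. It lies
below its chord, so $r\le\delta+\sqrt m\,x/a$ on it. Integrating
\eqref{eq:total} over this arc gives
\[
\frac\pi2\ge\int_0^a\frac{m\,dx}{\delta+\sqrt m\,x/a}-a\sqrt m-a(a+\sqrt m)
=a\sqrt m\,\log\Big(1+\frac{\sqrt m}{\delta}\Big)-a(a+2\sqrt m).
\]
This bounds $\delta$ away from $0$.

\emph{The end $\delta=R$.} Let $y=-\partial_\delta\theta|_{\delta=R}$ and
$z=\dot y=-\partial_\delta\kappa|_{\delta=R}$. Along $\gamma_R$ we have
$\theta=\kappa=0$ and $w=\phi(R)e^{-s^2/2}$. Differentiating \eqref{eq:key} in
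$\delta$ therefore gives $\ddot y=s\dot y-mR^{-2}y$, with $y(0)=0$. Since
$mR^{-2}=1+a/R$, it follows that
\[
\ddot z=s\dot z-\frac aR\,z,\qquad z(0)=1+\frac m{R^2}>0,\qquad\dot z(0)=0 .
\]
If $z\ge0$ on $[0,\infty)$, then
$e^{-s^2/2}\dot z=-\frac aR\int_0^se^{-t^2/2}z\,dt<0$ for $s>0$, and so
$\ddot z<0$. But a concave strictly decreasing function on $[0,\infty)$ cannot
stay nonnegative. Hence $z(t)<0$ for some $t>0$. For $\delta$ slightly below
$R$, the curve $\gamma_\delta$ then has $\theta<\pi/2$ on $[0,t]$ and
\[
\kappa(t)=(R-\delta)z(t)+o(R-\delta)<0 .
\]
By Lemma \ref{lem:turn}, $\delta\notin V_a$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $\delta_*$ be a boundary point of $V_a$.
\begin{enumerate}
\item The curve $\gamma_{\delta_*}$ exists for all $s\ge0$ and has $\kappa>0$.
Moreover $0<\theta<\pi/2$ for $s>0$, and $r\to\infty$ as $s\to\infty$.
\item $F(a,\delta)>a$ for all $\delta\in V_a$ close enough to $\delta_*$.
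\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:compact}, $0<\delta_*<R$, so $\kappa(0)>0$. Let $(0,S)$ be
the maximal interval on which $\gamma_{\delta_*}$ has $0<\theta<\pi/2$, and let
$t<S$. For $\delta\in V_a$ near $\delta_*$, the curve $\gamma_\delta$ has
$\theta<\pi/2$ on $[0,t]$, and hence $\kappa(t)>0$ by Lemma \ref{lem:turn}. In
the limit, $\gamma_{\delta_*}$ has $\kappa\ge0$ on $[0,S)$. If $S$ were finite,
we would get $\theta(S)=\pi/2$ and $\delta_*\in V_a$, although $V_a$ is open.
So $S=\infty$. By \eqref{eq:key} the nonnegative function $w\kappa$ is strictly
decreasing, so $\kappa>0$. Finally, $\dot r$ is positive and increasing for
$s>0$, so $r\to\infty$.

(2) At the point of $\gamma_{\delta_*}$ where $r=\sqrt m$, the inequality
$\kappa>0$ gives $x>a+\varepsilon$ for some $\varepsilon>0$. Since $x$ increases
and $r\to\infty$, there is a time $t$ at which
\begin{equation}\label{eq:far}
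x>a+\varepsilon,\qquad r-\frac mr-a>\frac2\varepsilon .
\end{equation}
Let $\delta\in V_a$ be near $\delta_*$. Then $\gamma_\delta$ has $s_0>t$ and
satisfies \eqref{eq:far} at $t$, hence also at $s_0$. The second inequality
continues to hold on $[s_0,T]$. On this interval, as long as $x\ge a$,
\[
\dot\theta\ge\Big(r-\frac mr\Big)|\cos\theta|-a(1-\sin\theta)
\ge\Big(r-\frac mr-a\Big)|\cos\theta|\ge\frac2\varepsilon\,|\dot x| ,
\]
where we used $1-\sin\theta\le|\cos\theta|$. Since $\theta$ gains at most
$\pi/2$, the coordinate $x$ loses at most $\pi\varepsilon/4<\varepsilon$. So $x$
never falls to $a$ on $[s_0,T]$.
\end{proof}

\section{Proof of the theorems}

\noindent
Take $\delta_0$ from Lemma \ref{lem:shrinker}. By Lemma \ref{lem:turn}, there is
$c(n)>0$ such that $\delta_0\in V_a$ and $F(a,\delta_0)<0$ whenever
$0<a<c(n)$. Fix such an $a$, and let $(\delta_-,\delta_+)$ be the component of
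the bounded open set $V_a$ that contains $\delta_0$. Lemma \ref{lem:boundary}
applies to both of its endpoints.

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Let $\delta=\delta_-$ or $\delta=\delta_+$. By Lemma \ref{lem:boundary}(1) and
\eqref{eq:sym}, $\gamma_\delta$ is defined on $\R$, with $\dot x>0$ and
$r\ge\delta$, and $r\to\infty$ at both ends. It therefore generates a complete,
properly embedded hypersurface diffeomorphic to $\R\times\Sp^{n-1}$. Since
$\cos\theta>0$, the inward normal is $-\nu$, and so $\lambda=a$. The two
principal curvatures in \eqref{eq:princ} have opposite signs everywhere. Hence
the hypersurface is not convex, and by the Gauss equation it has a negative
sectional curvature. In particular it is not isometric to a round cylinder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
The continuous function $F(a,\cdot)$ on $(\delta_-,\delta_+)$ is negative at
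$\delta_0$. By Lemma \ref{lem:boundary}(2), it is positive near both endpoints.
So it has zeros $\delta_1<\delta_0<\delta_2$.

Let $\delta$ be either zero. On $[0,T]$ the function $r$ increases strictly,
while $x$ increases from $0$ and then decreases to $0$. By \eqref{eq:sym}, the
values of $(x,r,\theta)$ at $s=\pm T$ are $(0,r(T),\pm\pi)$. Thus
$\gamma_\delta|_{[-T,T]}$ is a smooth simple closed curve in the half plane. It
runs counterclockwise, so $\nu$ is the inward normal. It generates an embedded
$\lambda$-hypersurface $\Sigma_\delta$, diffeomorphic to $\Sp^1\times\Sp^{n-1}$,
with $\lambda=-a$.

It remains to see that the metric $ds^2+r^2g_{\Sp^m}$ of $\Sigma_\delta$
determines $\delta$. Let $N$ be the set of points at which some sectional
curvature is negative. Since $\kappa>0$, the Gauss equation and
\eqref{eq:princ} give $N=\{\cos\theta>0\}=\{|s|<s_0\}$. A point of $N$ has
distance $s_0-|s|$ from $\Sigma_\delta\setminus N$. So the points farthest from
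$\Sigma_\delta\setminus N$ form the sphere $\{s=0\}$, whose $m$-dimensional
volume is $\delta^m|\Sp^m|$. This number is an isometry invariant. Hence
$\Sigma_{\delta_1}$ and $\Sigma_{\delta_2}$ are not isometric.
\end{proof}

\begin{remark}\label{rem:two}
The cylinders given by $\delta_-$ and $\delta_+$ are not isometric either. On
such a cylinder $r\ge\delta$, so the map $(s,\alpha)\mapsto\delta\alpha$ is
$1$-Lipschitz. It sends every closed hypersurface separating the two ends onto
the sphere of radius $\delta$. The least volume of such a hypersurface is
therefore $\delta^m|\Sp^m|$, attained by $\{s=0\}$, and this determines
$\delta$.
\end{remark}

\begin{remark}
The profile curves of both cylinders are graphs over the whole $x$-axis, as is
shown for the example of \cite{CLW}. Indeed, $x\sin\theta-a$ is increasing for
$s>0$ and has a positive value $\varepsilon$ where $r=\sqrt m$. By
\eqref{eq:ode}, $\frac d{dr}(\phi\cos\theta)=-\phi\,(x\sin\theta-a)$. So for
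$r\ge\sqrt m$,
\[
\phi\cos\theta\ge\varepsilon\int_r^\infty\phi\ge\varepsilon\,\frac{\phi}{r}.
\]
Thus $dx/dr\ge\varepsilon/r$, and $x\to\infty$.
\end{remark}

\end{document}
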